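\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corol}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{conv}[prop]{Convention}

\begin{document}

\begin{frontmatter}

\title{An obstruction to difference sets in dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nontrivial $(2m,k,\lambda)$ difference sets in the dihedral group with $2m$ elements, which are conjectured not to exist. Such a set gives a symmetric circulant matrix whose nonprincipal eigenvalues are $\pm n$, where $n=k-\lambda$. We show that the sign of these eigenvalues must change in a prescribed place, and that a change is possible only if $p^4\mid m$ and $p^6\mid n$ for some odd prime $p$. This proves the conjecture for every $m$ that is not divisible by the fourth power of an odd prime. For the remaining values of $m$ we do not settle the conjecture in general, but we obtain further necessary conditions. They exclude, without a computer, all difference sets with $n\leq10^9$. In particular, they settle the five cases with $n\leq10^6$ left undecided by Leung, Ma and Wong.
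\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{$(v,k,\lambda)$ difference set} in a group $G$ with $v$ elements is a subset $D$ of size $k$ such that every element other than the identity has exactly $\lambda$ representations $d_1d_2^{-1}$ with $d_1,d_2\in D$. The number $n=k-\lambda$ is the \emph{order} of $D$, and $D$ is \emph{nontrivial} if $1<k<v-1$.

Let $G=\langle x,y\mid x^m=y^2=1,\ yxy=x^{-1}\rangle$ be the dihedral group with $2m$ elements. A subset $D\subset G$ is described by two $m\times m$ circulant matrices with entries $0$ and $1$:
\begin{itemize}
\item the matrix $A$, whose generator (first row) marks the indices $i$ with $x^i\in D$;
\item the matrix $B$, whose generator marks the indices $i$ with $x^iy\in D$.
\end{itemize}
The quotient of two rotations or of two reflections with indices $i,j$ is $x^{i-j}$. Both quotients of a rotation and a reflection are equal to $x^{i+j}y$. Therefore $D$ is a nontrivial difference set if and only if
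\begin{equation}\label{Conditions}
\left\{
\begin{array}{l}
\text{$A,B$ are $m\times m$ circulant matrices with entries in $\{0,1\}$}\,; \\
\text{their row sums $a,b$ satisfy $a+b=k$, \ $1<k<2m-1$}\,; \\
AA^T+BB^T=nI+\lambda J\,; \\
2AB=\lambda J\,,
\end{array}
\right.
\end{equation}
where $J$ is the all-ones matrix. No solution of \eqref{Conditions} is known. The problem was studied by Fan, Siu and Ma~\cite{FSM} in 1985, and the expected answer is the following.

\begin{conj}\label{Conjecture}
No dihedral group contains a nontrivial difference set.
\end{conj}

The closest earlier work is that of Leung, Ma and Wong~\cite{LMW}. They proved that $n$ must be odd and satisfy $\varphi(n)/n<\frac12$. By a computer search they excluded all $n\leq10^6$ apart from five undecided cases, and we know of no later resolution of these cases. See also Deng~\cite{De}, and Schmidt~\cite{Sch2} for a recent use of similar equations in other groups.

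The conjecture has consequences elsewhere. By an observation of Dillon~\cite{Di}, a dihedral difference set yields a cyclic one with the same parameters. Since $\sqrt n$ divides $m$ (Proposition~\ref{Prop.basic}), that set would contradict Ryser's conjecture that $\gcd(v,n)=1$ for cyclic difference sets. Dihedral difference sets also form one of the cases in the classification of distance-regular Cayley graphs on dihedral groups by Miklavi\v{c} and Poto\v{c}nik~\cite{MP}.

In this paper we prove Conjecture~\ref{Conjecture} for every $m$ that is not divisible by the fourth power of an odd prime, and for every $n\leq10^9$. Both results follow from Theorem~\ref{Thm: main}. We do not prove the conjecture in full; Remark~\ref{Rem.conj} says what remains.

Proposition~\ref{Prop.sign} adapts part of the method by which Turek and Goyeneche~\cite[Section~4]{TG}, building on McKay and Wang~\cite{MKW}, treat symmetric circulant matrices with orthogonal rows. The eigenvalues there are integers that differ only in sign. Irreducibility of the cyclotomic polynomials turns the sign into a function on the divisors of the size of the matrix. This leads to an inequality involving the prime factorization of the size, which is then compared with a parametrization of the admissible sizes. We use a similar sign function for $AA^T-BB^T$. The entries of this matrix are too large for the estimate of absolute values used in~\cite{TG,MKW}. Our main tool is a $p$-adic estimate, obtained by counting the cyclotomic factors together with the roots that lie close to theirs.

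Several other known ideas enter the proof. We use the self-conjugacy argument of Turyn~\cite{Tu} and a special case of the field descent of Schmidt~\cite{Sch1}. Counting cyclotomic factors of prime power index by their values at $1$ is familiar from the theory of tilings~\cite{CM}. A $p$-adic comparison of eigenvalues whose arguments differ by a $p$th root of unity occurs in the recent proof of the circulant Hadamard conjecture~\cite{OA}, and it prompted ours. In that problem the squared modulus of the eigenvalues equals the size of the matrix, whereas here it may contain a higher power of $p$. No result of~\cite{OA} is used.

Section~\ref{Preliminaries} introduces the sign function and collects elementary facts. Section~\ref{Section: roots} contains the $p$-adic lemmas. In Section~\ref{Section: relations} we parametrize the possible pairs $(m,n)$. The main theorem is proved in Section~\ref{Section: signs}, and in Section~\ref{Section: small} we apply it to $n\leq10^9$. Sections~\ref{Preliminaries} and~\ref{Section: relations} reprove the arithmetic conditions of~\cite{LMW} quoted above, and we claim no priority for the statements in these two sections.

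\section{Preliminaries}\label{Preliminaries}

Let $A,B$ satisfy \eqref{Conditions}. Counting the quotients gives $\lambda(2m-1)=k(k-1)$. Hence $\lambda>0$ and
\begin{equation}\label{count}
n(2m-1)=k(2m-k)=m^2-(m-k)^2\,,
\end{equation}
which implies $n>1$. The row sums obey $a^2+b^2=n+\lambda m$ and $2ab=\lambda m$. Consequently,
\begin{equation}\label{u}
n=u^2\,,\qquad b-a=su \qquad\text{for an integer $u\geq2$ and a sign $s=\pm1$}\,.
\end{equation}
We have $0<a,b<m$. Indeed, $ab>0$, and $a=m$ would give $\lambda=2b$ and $u^2=k-\lambda=m-b=u$. The case $b=m$ is symmetric.

\begin{conv}
We write $A(X)$ and $B(X)$ for the polynomials whose coefficients are the generators of $A$ and $B$. The symbol $\zeta_d$ denotes a primitive $d$th root of unity. For each prime $p$ we fix an embedding $\overline{\mathbb{Q}}\subset\overline{\mathbb{Q}}_p$ and denote by $\nu_p$ the valuation with $\nu_p(p)=1$.
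\end{conv}

The eigenvalues of $A$ and $B$ are $A(\zeta)$ and $B(\zeta)$, where $\zeta^m=1$. For $\zeta\neq1$, conditions~\eqref{Conditions} read $|A(\zeta)|^2+|B(\zeta)|^2=u^2$ and $A(\zeta)B(\zeta)=0$. Thus
\begin{equation}\label{dichotomy}
\text{one of $A(\zeta)$, $B(\zeta)$ is zero and the other has modulus $u$}\,.
\end{equation}
In particular, the symmetric circulant matrix $AA^T-BB^T$ has eigenvalue $\pm u^2$ at every $\zeta\neq1$. The next proposition transfers to it the argument of~\cite{TG,MKW}.

\begin{prop}\label{Prop.sign}
Let $A,B$ satisfy \eqref{Conditions}.
\begin{itemize}
\item[(i)] For each divisor $d>1$ of $m$ there is a sign $\varepsilon(d)$ such that $|A(\zeta)|^2-|B(\zeta)|^2=\varepsilon(d)u^2$ for all $\zeta$ of order $d$.
\item[(ii)] If $p$ is a prime, $d>1$, $dp\mid m$ and $\varepsilon(d)\neq\varepsilon(dp)$, then $\nu_p(m/d)\leq2\nu_p(u)$.
\end{itemize}
\end{prop}

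\begin{proof}
(i)\; By \eqref{dichotomy}, one of $A(X)$, $B(X)$ vanishes at $\zeta_d$. It is then divisible by the $d$th cyclotomic polynomial, so it vanishes at every root of unity of order $d$.

(ii)\; By (i), the eigenvalue of $AA^T$ at $\zeta$ depends only on the order of $\zeta$. The inverse Fourier transform shows that the $j$th entry of the generator of $AA^T$ depends only on the order $t$ of $j$ in $\mathbb{Z}_m$. Denote this integer by $r(t)$. For $h\mid m$, let $E_h$ be the circulant matrix whose generator marks the subgroup of $\mathbb{Z}_m$ with $h$ elements. M\"obius inversion gives
$$
AA^T=\sum_{h\mid m}\gamma_hE_h\,,\qquad \gamma_h=\sum_{t:\ h\mid t\mid m}\mu(t/h)\,r(t)\in\mathbb{Z}\,.
$$
Hence $|A(\zeta_d)|^2=\sum_{h\mid(m/d)}\gamma_hh$. If $\varepsilon(d)\neq\varepsilon(dp)$, then $\pm u^2=|A(\zeta_d)|^2-|A(\zeta_{dp})|^2$ is the sum of $\gamma_hh$ over those divisors $h$ of $m/d$ for which $\nu_p(h)=\nu_p(m/d)$.
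\end{proof}

\begin{prop}\label{Prop.basic}
If $A,B$ satisfy \eqref{Conditions}, then $u$ divides $m$, $a$ and $b$. Moreover, $\varphi(u)/u\leq\frac12$.
\end{prop}

\begin{proof}
Let $n_A$ and $n_B$ count the $m$th roots of unity $\zeta\neq1$ with $A(\zeta)\neq0$ and $B(\zeta)\neq0$, respectively. Then $n_A+n_B=m-1$, and Parseval's identity gives
$$
u^2n_A=a(m-a)\,,\qquad u^2n_B=b(m-b)\,.
$$
Subtracting, we get $u\,|n_B-n_A|=|m-k|$. Thus $u\mid m$ by \eqref{count}. The number $a/u$ is a rational root of the monic integer polynomial $X^2-(m/u)X+n_A$, so it is an integer. The same holds for $b/u$.

Let $m_u>1$ be the largest divisor of $m$ composed of primes dividing $u$. Proposition~\ref{Prop.sign}(ii) implies $\varepsilon(d)=\varepsilon(m_u)$ whenever $m_u\mid d\mid m$. There are $m\varphi(u)/u$ roots of unity with such orders $d$. Therefore
$$
\frac{m\varphi(u)}{u}\leq\max\{n_A,n_B\}=\frac{m-1}{2}+\frac{|m-k|}{2u}<\frac{m(u+1)}{2u}\,,
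$$
and so $2\varphi(u)\leq u$.
\end{proof}

\section{Roots of polynomials in the $p$-adic unit disc}\label{Section: roots}

Throughout this section $p$ is a prime and $\alpha$ is a positive integer. We abbreviate $\nu=\nu_p$ and $\varphi_j=\varphi(p^j)$.

Let $f$ be a nonzero polynomial over the ring of integers of a finite unramified extension of $\mathbb{Q}_p$. By a \emph{root} of $f$ we mean, in this section, a root $\rho\in\overline{\mathbb{Q}}_p$ with $\nu(\rho-1)>0$, counted with multiplicity. We call $\nu(\rho-1)\in(0,\infty]$ its \emph{depth}. A root of unity of order $p^j$, $j\geq1$, has depth $1/\varphi_j$. We need two standard facts, which follow from Gauss's lemma and the Newton polygon of $f(1+T)$; see~\cite[Chapter~II, \S6]{Ne}.
\begin{itemize}
\item[(N1)] If $\nu(\xi-1)>0$, then $\nu(f(\xi))=\nu(f)+\sum_\rho\nu(\xi-\rho)$. Here the non-negative integer $\nu(f)$ is the least valuation of a coefficient of $f$.
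\item[(N2)] The depths of all roots of a given finite depth add up to an integer, namely the height of a side of the Newton polygon.
\end{itemize}
A root is \emph{inner} if its depth is at least $1/(p-1)$. An integer $j$ with $2\leq j\leq\alpha$ is a \emph{gap} of $f$ if $f$ has no root of depth $1/\varphi_j$. In the next two lemmas we assume that
\begin{equation}\label{base}
\text{$f$ has an inner root, and $\xi$ satisfies $\xi^p=1$ and $f(\xi)\neq0$}\,.
\end{equation}
We call $\nu(\xi-\rho)$ the \emph{weight} of a root $\rho$. An inner root has weight at least $1/(p-1)$. The weight of any other root is equal to its depth.

\begin{lem}\label{Lemma gap}
Assume \eqref{base}. Let $j$ be a gap of $f$, let $\zeta$ have order $p^j$, and let $\Lambda_j$ be the number of roots of depth greater than $1/\varphi_j$. Then $f(\zeta)\neq0$,
$$
\nu(f(\zeta))<\nu(f(\xi))\qquad\text{and}\qquad \nu(f(\zeta))-\Lambda_j/\varphi_j\in\mathbb{Z}\,.
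$$
\end{lem}

\begin{proof}
No root has the same depth as $\zeta$, so $\nu(\zeta-\rho)=\min\{\nu(\rho-1),1/\varphi_j\}$ for every root $\rho$. This number is at most the weight of $\rho$, and it is strictly smaller if $\rho$ is inner. The statements now follow from (N1) and (N2).
\end{proof}

\begin{lem}\label{Lemma count}
Assume \eqref{base}, and let $f$ have $g$ gaps.
\begin{itemize}
\item[(i)] We have $\nu(f(\xi))>\alpha-1-g$.
\item[(ii)] Let $w$ be a positive integer such that $\varphi_w\,\nu(f(\zeta_{p^j}))\in\mathbb{Z}$ for every gap $j>w$. If there are $g'$ gaps greater than $w$, then
$$
\nu(f(\xi))>\alpha-1-g+\lceil g'/w\rceil\,.
$$
\end{itemize}
\end{lem}

\begin{proof}
(i)\; If $z\in\{2,\ldots,\alpha\}$ is not a gap, then by (N2) the number of roots of depth $1/\varphi_z$ is a positive multiple of $\varphi_z$. Delete $\varphi_z$ of them for each such $z$. The deleted roots have total weight $\alpha-1-g$. The inner roots remain, so (N1) gives the statement.

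(ii)\; Put $\kappa=\lceil g'/w\rceil$; we may assume $\kappa\geq1$. We have to show that the remaining roots have total weight greater than $\kappa$. List them in order of non-increasing depth, and let $H(x)$ be the total weight of the first $x$ of them. Let $\theta\in(0,1]$ be congruent modulo $1$ to the total weight of the inner roots. For $j\geq2$, let $R_j\geq1$ be the number of remaining roots of depth greater than $1/\varphi_j$. By (N2),
\begin{equation}\label{theta}
H(R_j)\in\theta+\mathbb{Z}\,.
\end{equation}

Let $j>w$ be a gap. By the assumption and Lemma~\ref{Lemma gap}, $p^{j-w}$ divides
$$
\Lambda_j=R_j+\sum_{\substack{2\leq z<j\\ z\text{ not a gap}}}\varphi_z\,.
$$
The terms with $z>j-w$ are multiples of $p^{j-w}$, and $p+\sum_{z=2}^{j-w}\varphi_z=p^{j-w}$. Hence
$$
R_j\equiv x_j\pmod{p^{j-w}}\,,\qquad\text{where}\quad x_j:=p+\sum_{\substack{2\leq z\leq j-w\\ z\text{ a gap}}}\varphi_z\leq p^{j-w}\,.
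$$
Since $R_j\geq1$, we obtain $R_j\geq x_j$.

Taking every $w$th gap, we can choose gaps $w<j_1<\cdots<j_\kappa$ with $j_{i+1}-j_i\geq w$. The definition of $x_j$ then gives
\begin{equation}\label{steps}
x_{j_{i+1}}\geq x_{j_i}+\varphi_{j_i}\,.
\end{equation}
We prove by induction on $i$ that
\begin{equation}\label{induction}
H(x_{j_i})>i-1+\theta\qquad\text{and}\qquad H(R_{j_i})\geq i+\theta\,.
\end{equation}
The second inequality always follows from the first one, because of $R_{j_i}\geq x_{j_i}$ and \eqref{theta}.

Let $i=1$. If the first $p$ roots of the list are inner, then $H(p)\geq p/(p-1)>\theta$. Otherwise they include all inner roots and at least one more root, and again $H(p)>\theta$. As $x_{j_1}\geq p$, the claim holds.

Suppose that \eqref{induction} holds for some $i<\kappa$. There are two cases.
\begin{itemize}
\item If $R_{j_i}<x_{j_{i+1}}$, then $H(x_{j_{i+1}})>H(R_{j_i})\geq i+\theta$.
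\item If $R_{j_i}\geq x_{j_{i+1}}$, then each of the first $x_{j_{i+1}}$ roots has weight greater than $1/\varphi_{j_i}$. By \eqref{steps}, $H(x_{j_{i+1}})>H(x_{j_i})+1>i+\theta$.
\end{itemize}
This proves \eqref{induction}. In particular, $H(R_{j_\kappa})>\kappa$.
\end{proof}

A suitable number $w$ is supplied by field descent. Let $p\neq q$ be odd primes, and let $u$ be a positive integer with a prime factor other than $p$. For each prime $r\neq p$ dividing $u$, let $o_r$ be the multiplicative order of $r$ modulo $pq$ if $r\neq q$, and modulo $p$ if $r=q$. We define
\begin{equation}\label{w}
w(p,q)=\max_{r\mid u,\ r\neq p}\nu_p(r^{o_r}-1)\geq1\,.
\end{equation}
The following lemma is a special case of the method of~\cite{Sch1}; we include the short proof.

\begin{lem}\label{Lemma descent}
Let $w=w(p,q)$ and $j>w$. If $\beta\in\mathbb{Z}[\zeta_{qp^j}]$ satisfies $\beta\bar\beta=u^2$, then $\varphi_w\,\nu(\beta)\in\mathbb{Z}$.
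\end{lem}

\begin{proof}
Put $L=\mathbb{Q}(\zeta_{qp^j})$ and $L_0=\mathbb{Q}(\zeta_{qp^w})$. The group $\mathrm{Gal}(L/L_0)$ has $p^{j-w}$ elements. It is generated by the automorphism $\sigma$ that fixes $\zeta_q$ and raises $\zeta_{p^j}$ to the power $1+p^w$.

The automorphism $\sigma$ lies in the inertia group of $p$. For a prime $r\neq p$ dividing $u$, the decomposition group of $r$ contains the automorphism that fixes $\zeta_q$ and raises $\zeta_{p^j}$ to the power $r^{o_r}$. Since $p$ is odd and $1\leq\nu(r^{o_r}-1)\leq w$, a power of this automorphism is equal to $\sigma$. Thus $\sigma$ fixes all prime ideals dividing $u$, and $\sigma(\beta)/\beta$ is a unit. All its conjugates have modulus $1$, so it is a root of unity by Kronecker's theorem.

This root of unity has norm $1$ over $L_0$. The roots of unity in $L$ with norm $1$ over $L_0$ are those of order dividing $p^{j-w}$, that is, the powers of $\sigma(\zeta_{p^j})/\zeta_{p^j}$. Hence $\beta$ is a power of $\zeta_{p^j}$ times an element of $L_0$. The ramification index of $p$ in $L_0$ is $\varphi_w$, which gives the statement.
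\end{proof}

\section{Relations between the size $m$ and the order $n$}\label{Section: relations}

We return to conditions~\eqref{Conditions}. The signs $\varepsilon(p)$ divide the prime factors of $m$ into two classes, and each class leaves a trace in one of the row sums.

\begin{prop}\label{Prop.types}
Let $A,B$ satisfy \eqref{Conditions}, let $p$ be a prime factor of $m$, and put $\alpha=\nu_p(m)$. If $\varepsilon(p)=-1$, then $p^\alpha\mid a$. If $\varepsilon(p)=1$, then $p^\alpha\mid b$.
\end{prop}

\begin{proof}
By symmetry it suffices to treat $\varepsilon(p)=-1$, i.e., $A(\zeta_p)=0$. Then $f=A(X)$ and $\xi=1$ satisfy \eqref{base}. If $j$ is a gap of $f$, then $A(\zeta_{p^j})\neq0$, and so $|A(\zeta_{p^j})|=u$. Only one prime ideal of $\mathbb{Q}(\zeta_{p^j})$ divides $p$; hence $\nu_p(A(\zeta_{p^j}))=\nu_p(u)\in\mathbb{Z}$. Lemma~\ref{Lemma count}(ii) applies with $w=1$ and $g'=g$, and it gives $\nu_p(a)>\alpha-1$.
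\end{proof}

By Proposition~\ref{Prop.basic} we may write
\begin{equation}\label{MN}
m=uMN\,,
\end{equation}
where $\varepsilon(p)=-1$ for all primes $p\mid M$ and $\varepsilon(q)=1$ for all primes $q\mid N$. The numbers $M$ and $N$ are coprime. Interchanging $A$ and $B$ preserves \eqref{Conditions} and interchanges $M$ and $N$.

\begin{prop}\label{Prop.param}
If $A,B$ satisfy \eqref{Conditions}, then $M,N>1$, the number $u$ is odd, and $u<2MN$. Moreover, there is an integer $c$ with $0<c<M$ such that
\begin{equation}\label{param}
2c\mid u+s\,,\qquad 2(M-c)\mid u-s\,,\qquad N=\frac{Mu+s(M-2c)}{2c(M-c)}\,.
\end{equation}
\end{prop}

\begin{proof}
Propositions~\ref{Prop.basic} and~\ref{Prop.types} give $a=uMc'$ and $b=uNc$ with integers $c,c'$. Since $0<a,b<m$, we have $0<c<M$ and $0<c'<N$. The equations $b-a=su$ and $2ab=(a+b-u^2)m$ take the form
$$
Nc-Mc'=s\,,\qquad Nc+Mc'=u+2cc'\,.
$$
Their sum and their difference are
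$$
2c(N-c')=u+s\,,\qquad 2c'(M-c)=u-s\,.
$$
This gives the two divisibilities, the parity of $u$, and $u\leq2(M-1)(N-1)+1<2MN$. The formula for $N$ is obtained by substituting $c'=(u-s)/(2(M-c))$ into $Nc=Mc'+s$.
\end{proof}

\begin{rem}\label{three primes}
Since $u$ is odd and $\varphi(u)/u\leq\frac12<\frac23\cdot\frac45$, the number $u$ has at least three distinct prime factors.
\end{rem}

\section{Changes of sign}\label{Section: signs}

If $p\mid M$ and $q\mid N$ are primes, then $\varepsilon(p)\neq\varepsilon(q)$, and $\varepsilon(pq)$ differs from one of these two signs. We now show that such a change of sign requires much more than the inequality of Proposition~\ref{Prop.sign}(ii).

\begin{prop}\label{Prop.change}
Let $A,B$ satisfy \eqref{Conditions}, and let $p\neq q$ be prime factors of $m$ with $\varepsilon(q)\neq\varepsilon(pq)$. Put $\alpha=\nu_p(m)$ and $e=\nu_p(u)$.
\begin{itemize}
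\item[(i)] We have $4e\geq3\alpha$.
\item[(ii)] If some power of $p$ is congruent to $-1$ modulo $q$, then $e\geq\alpha$.
\item[(iii)] If $p$ and $q$ are odd, then $4e\geq3\alpha+\lfloor(\alpha-1)/w(p,q)\rfloor$.
\end{itemize}
\end{prop}

\begin{proof}
Interchanging $A$ and $B$ if necessary, we may assume $\varepsilon(q)=1$ and $\varepsilon(pq)=-1$. Put $A^*(X)=X^mA(1/X)$ and $B^*(X)=X^mB(1/X)$, and consider the polynomials
$$
f_1=A(\zeta_qX)\,,\quad f_2=A^*(\zeta_qX)\,,\quad f_3=B(\zeta_qX)\,,\quad f_4=B^*(\zeta_qX)\,.
$$
Their coefficients are integers of the unramified extension $\mathbb{Q}_p(\zeta_q)$ of $\mathbb{Q}_p$. If $\zeta^{p^\alpha}=1$, then $f_2(\zeta)$ and $f_4(\zeta)$ are the complex conjugates of $f_1(\zeta)$ and $f_3(\zeta)$. Since $\zeta_q\zeta\neq1$, statement \eqref{dichotomy} says that
\begin{equation}\label{pairs}
\begin{array}{l}
\text{in one of the pairs $(f_1,f_2)$, $(f_3,f_4)$ both polynomials vanish at $\zeta$,}\\
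\text{and in the other pair the values at $\zeta$ have product $u^2$.}
\end{array}
\end{equation}
The polynomials $f_1,f_2$ have the inner root $\zeta_p$ and satisfy \eqref{base} with $\xi_1=\xi_2=1$. The polynomials $f_3,f_4$ have the inner root $1$ and satisfy \eqref{base} with $\xi_3=\xi_4=\zeta_p$. Writing $V_i=\nu_p(f_i(\xi_i))$, we have
\begin{equation}\label{V}
V_1+V_2=V_3+V_4=2e\,,\qquad V_1,V_2\in\mathbb{Z}\,.
\end{equation}

Each $j\in\{2,\ldots,\alpha\}$ is a gap of at most one of the four polynomials. Indeed, it is not a gap of the two that vanish at $\zeta_{p^j}$. If it were a gap of both others, then by Lemma~\ref{Lemma gap} and \eqref{V} their product at $\zeta_{p^j}$ would have valuation less than $2e$, contrary to \eqref{pairs}. Thus, if $g_i$ is the number of gaps of $f_i$, the sum $g=g_1+g_2+g_3+g_4$ is at most $\alpha-1$.

(i)\; Lemma~\ref{Lemma count}(i) gives $V_i>\alpha-1-g_i$. As $V_1$, $V_2$ and $V_3+V_4$ are integers, we get
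$$
V_1\geq\alpha-g_1\,,\qquad V_2\geq\alpha-g_2\,,\qquad V_3+V_4\geq2\alpha-1-g_3-g_4\,.
$$
The sum of these inequalities is
\begin{equation}\label{total}
4e\geq4\alpha-1-g\geq3\alpha\,.
\end{equation}

(ii)\; In this case complex conjugation lies in the decomposition group of $p$ in $\mathbb{Q}(\zeta_{qp^\alpha})$, cf.~\cite{Tu}. Hence all nonzero values in \eqref{pairs} have valuation $e$. By Lemma~\ref{Lemma gap} there are no gaps, and \eqref{total} gives $4e\geq4\alpha-1$. Therefore $e\geq\alpha$.

(iii)\; The number $w=w(p,q)$ is defined, by Remark~\ref{three primes}. In view of (i) we may assume $\alpha>w$. Let $g_i'$ be the number of gaps of $f_i$ greater than $w$, and put $g'=g_1'+g_2'+g_3'+g_4'$. Then $g'\leq\alpha-w$ and $g\leq g'+w-1$. By Lemma~\ref{Lemma descent} and \eqref{pairs}, we may use part (ii) of Lemma~\ref{Lemma count} in the derivation of \eqref{total}. This yields
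$$
4e\geq4\alpha-1-g+\sum_{i=1}^4\lceil g_i'/w\rceil\geq4\alpha-w-\left(g'-\lceil g'/w\rceil\right).
$$
The expression in parentheses is a non-decreasing function of the integer $g'$. Replacing $g'$ by $\alpha-w$, we obtain $4e\geq3\alpha+\lceil\alpha/w\rceil-1=3\alpha+\lfloor(\alpha-1)/w\rfloor$.
\end{proof}

Let us call a prime factor $q$ of $MN$ \emph{rigid} if $3\nu_q(MN)>\nu_q(u)$. By \eqref{MN}, this is equivalent to $3\nu_q(m)>4\nu_q(u)$. Every prime factor of $m$ that does not divide $u$ is rigid.

\begin{thm}\label{Thm: main}
Suppose that the dihedral group with $2m$ elements contains a nontrivial difference set of order $n=u^2$, and write $m=uMN$ as in \eqref{MN}. Then $m$ is odd and $M,N>1$. After interchanging $A$ and $B$ if necessary, the following statements hold.
\begin{itemize}
\item[(i)] $M^3$ divides $u$, and $N$ has a rigid prime factor.
\item[(ii)] For every prime $p\mid M$ and every rigid prime $q\mid N$, the multiplicative order of $p$ modulo $q$ is odd.
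\item[(iii)] For all such $p$ and $q$, the exponents $e=\nu_p(u)$ and $\delta=\nu_p(M)$ satisfy
\begin{equation}\label{main inequality}
e\geq3\delta+\left\lfloor\frac{e+\delta-1}{w(p,q)}\right\rfloor.
\end{equation}
In particular, $w(p,q)\geq2$.
\end{itemize}
\end{thm}

\begin{proof}
We have $M,N>1$ by Proposition~\ref{Prop.param}.

(i)\; Suppose that there are rigid primes $p\mid M$ and $q\mid N$. Proposition~\ref{Prop.change}(i) gives $\varepsilon(q)=\varepsilon(pq)$ because $p$ is rigid, and $\varepsilon(p)=\varepsilon(pq)$ because $q$ is rigid. This contradicts $\varepsilon(p)\neq\varepsilon(q)$. We may therefore assume that $M$ has no rigid prime factor, which means $M^3\mid u$. If $N$ had none either, we would get $(MN)^3\mid u$, contrary to $u<2MN$.

(ii)\; Let $p\mid M$, and let $q\mid N$ be rigid. As above, $\varepsilon(pq)=\varepsilon(p)\neq\varepsilon(q)$, so Proposition~\ref{Prop.change} applies to $p$ and $q$ with $\alpha=e+\delta>e$. By its part (ii), no power of $p$ is congruent to $-1$ modulo $q$. Hence $q\neq2$, and the order of $p$ modulo $q$ is odd.

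Since $u$ is odd, the prime $2$ would be rigid if it divided $m$. We have just seen that neither $M$ nor $N$ has $2$ as a rigid factor. Thus $m$ is odd.

(iii)\; This is Proposition~\ref{Prop.change}(iii) with $\alpha=e+\delta$. For $w(p,q)=1$ the inequality would read $4\delta\leq1$, which is false.
\end{proof}

\begin{corol}\label{Coro.free}
If $m$ is not divisible by the fourth power of an odd prime, then the dihedral group with $2m$ elements contains no nontrivial difference set. Furthermore, no dihedral group contains a nontrivial difference set for which $k$, $\lambda$ or $\sqrt{n}$ is cube-free.
\end{corol}

\begin{proof}
Suppose that a nontrivial difference set exists, and let $p$ be a prime factor of the number $M$ in Theorem~\ref{Thm: main}. Then $p$ is odd, $p^3\mid u$, and $p^4\mid uM\mid m$. Moreover, $u$ divides $k=a+b$ and $\lambda=k-u^2$.
\end{proof}

\section{Difference sets satisfying $n\leq10^9$}\label{Section: small}

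For small $n$, Theorem~\ref{Thm: main} leaves few enough possibilities to be examined by hand. In this section we suppose that \eqref{Conditions} has a solution with $n\leq10^9$, i.e., $u\leq31622$, and we label $M$ and $N$ as in the theorem. The relations~\eqref{param} are invariant under $(c,s)\mapsto(M-c,-s)$, so we may use them with $c<M/2$. They imply that $c$ and $M-c$ are coprime to $u$.

Note that $3\mid u$. Otherwise $u<5\cdot7\cdot11\cdot13\cdot17$ would have at most four prime factors, and we would get $\varphi(u)/u\geq\frac45\cdot\frac67\cdot\frac{10}{11}\cdot\frac{12}{13}>\frac12$.

\begin{prop}\label{Prop.M}
A solution of \eqref{Conditions} with $n\leq10^9$ must have $M=3$.
\end{prop}

\begin{proof}
The odd number $u\leq31622$ is a multiple of $M^3$ and has at least three prime factors. Since $15\cdot13^3$, $5\cdot21^3$ and $3\cdot25^3$ all exceed $31622$, we have $M\in\{3,5,7,9,11,15\}$. We exclude the values other than $3$.
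\begin{itemize}
\item Let $M=15$. Then $u=3^3\cdot5^3\cdot7=23625$, and $(c,M-c)$ is $(2,13)$ or $(4,11)$. But $u\equiv4\pmod{13}$ and $u\equiv8\pmod{11}$, contrary to \eqref{param}.
\item Let $M=11$. Then $u$ is $15\cdot11^3$ or $21\cdot11^3$, and $\varphi(u)/u\leq\frac12$ forces $u=15\cdot11^3=19965$. Hence $c=4$. But $u\equiv5\pmod8$, contrary to \eqref{param}.
\item Let $M=9$. Then $u=3^6\cdot5\cdot7=25515$ and $c=1$. But $u\equiv11\pmod{16}$, contrary to \eqref{param}.
\item Let $M=7$. Then $(c,M-c)=(2,5)$, so $5\nmid u$. As $u/(3\cdot7^3)<31$, the number $u$ has at most one prime factor besides $3$ and $7$. Thus $\varphi(u)/u\geq\frac23\cdot\frac67\cdot\frac{10}{11}>\frac12$.
\item Let $M=5$. Then $c=1$, and $N=(5u+3s)/8$ is a multiple of $3$. The order of $5$ modulo $3$ is even, so $3$ is not rigid by Theorem~\ref{Thm: main}(ii). Hence $27\mid u$, which gives $u=23625$, $s=1$ and $N=14766$. This is impossible, because $m$ is odd.\qedhere
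\end{itemize}
\end{proof}

\begin{thm}\label{Thm: small}
No dihedral group contains a nontrivial difference set of order $n\leq10^9$.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop.M}, we have $M=3$, $c=1$ and $N=(3u+s)/4$. Thus $N$ is coprime to $u$, and all its prime factors are rigid. Put $e=\nu_3(u)\geq3$.

Since $4N\equiv\pm1\pmod9$, we have $N\not\equiv1\pmod9$. Choose a prime $q\mid N$ with $q\not\equiv1\pmod9$. Then $\nu_3(o_r)\leq1$ for every $r$ in \eqref{w}, and so
$$
\nu_3(r^{o_r}-1)=\nu_3(r^2-1)+\nu_3(o_r)\leq\nu_3(r^2-1)+1\,.
$$
Consequently, $u$ has a prime factor $r\neq3$ with $\nu_3(r^2-1)\geq w(3,q)-1$. Now we use \eqref{main inequality} with $\delta=1$.
\begin{itemize}
\item If $e=3$, then $w(3,q)\geq4$. Hence $r\equiv\pm1\pmod{27}$ and $r\geq53$.
\item If $e=4$, then $w(3,q)\geq3$. Hence $r\equiv\pm1\pmod{9}$ and $r\geq17$.
\end{itemize}
In both cases $u/(3^er)\leq22$. This quotient is coprime to $6$, so it has at most one prime factor. We get $\varphi(u)/u\geq\frac23\cdot\frac45\cdot\frac{16}{17}=\frac{128}{255}>\frac12$, a contradiction.

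It remains to consider $e\geq5$. Here $u=243t$ with $t\leq130$, and $\varphi(u)/u\leq\frac12$ leaves only $t=35,55,65,105$. The corresponding values of $N$ are
$$
6379,\quad 10024,\quad 11846,\quad 19136\,.
$$
The last three are even, while $m$ is odd. Finally, by Theorem~\ref{Thm: main}(ii), the number $3$ is a quadratic residue modulo every prime factor of $N$. All these primes are therefore congruent to $\pm1$ modulo $12$, and so is $N$. Since $6379\equiv7\pmod{12}$, the first value is excluded as well.
\end{proof}

\begin{rem}\label{Rem.conj}
The status of Conjecture~\ref{Conjecture} is now as follows.
\begin{itemize}
\item It holds whenever $m$ is even or free of fourth powers, with no restriction on the size of $m$ or on the number of its prime factors.
\item It holds for all $n\leq10^9$. This range contains the five undecided cases of~\cite{LMW}.
\item We have not proved it for parameters that satisfy all the conditions of Proposition~\ref{Prop.basic}, Proposition~\ref{Prop.param} and Theorem~\ref{Thm: main}. In a counterexample, one of the four polynomials in the proof of Proposition~\ref{Prop.change} would have a gap. We can rule out such gaps when $p$ has even order modulo $q$, and compensate for them when $w(p,q)=1$, but not in general.
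\end{itemize}
\end{rem}

\begin{thebibliography}{00}

\bibitem{CM}
E.~M.~Coven, A.~Meyerowitz, Tiling the integers with translates of one finite set, \textit{J. Algebra} \textbf{212} (1999) 161--174.

\bibitem{De}
Y.~Deng, A note on difference sets in dihedral groups, \textit{Arch. Math.} \textbf{82} (2004) 4--7.

\bibitem{Di}
J.~F.~Dillon, Variations on a scheme of McFarland for noncyclic difference sets, \textit{J. Combin. Theory Ser. A} \textbf{40} (1985) 9--21.

\bibitem{FSM}
C.~T.~Fan, M.~K.~Siu, S.~L.~Ma, Difference sets in dihedral groups and interlocking difference sets, \textit{Ars Combin.} \textbf{20A} (1985) 99--107.

\bibitem{LMW}
K.~H.~Leung, S.~L.~Ma, Y.~L.~Wong, Difference sets in dihedral groups, \textit{Des. Codes Cryptogr.} \textbf{1} (1992) 333--338.

\bibitem{MKW}
J.~H.~McKay, S.~S.-S.~Wang, On a theorem of Brualdi and Newman, \textit{Linear Algebra Appl.} \textbf{92} (1987) 39--43.

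\bibitem{MP}
\v{S}.~Miklavi\v{c}, P.~Poto\v{c}nik, Distance-regular Cayley graphs on dihedral groups, \textit{J. Combin. Theory Ser. B} \textbf{97} (2007) 14--33.

\bibitem{Ne}
J.~Neukirch, \textit{Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem{OA}
OpenAI, The circulant Hadamard conjecture, preprint (2026), \texttt{github.com/openai/math}.

\bibitem{Sch1}
B.~Schmidt, Cyclotomic integers and finite geometry, \textit{J. Am. Math. Soc.} \textbf{12} (1999) 929--952.

\bibitem{Sch2}
B.~Schmidt, Nonexistence of Hadamard difference sets in groups of order $4p^2$ with $p\equiv3\pmod4$, $p\geq7$, preprint (2026), arXiv:2610.37417.

\bibitem{TG}
O.~Turek, D.~Goyeneche, A generalization of circulant Hadamard and conference matrices, \textit{Linear Algebra Appl.} \textbf{569} (2019) 241--265.

\bibitem{Tu}
R.~Turyn, Character sums and difference sets, \textit{Pacific J. Math.} \textbf{15} (1965) 319--346.

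\end{thebibliography}
\end{document}
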